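\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\setlist[enumerate]{font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Go}{G^{(0)}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\sr}{\boldsymbol{s}}
\newcommand{\ind}{\tilde{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Twisted Steinberg algebras from germs of normalisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
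\subjclass[2020]{16S99 (primary), 22A22 (secondary)}
\keywords{Steinberg algebra, quasi-Cartan pair, groupoid of germs}

\begin{abstract}
We give a short proof of the theorem of Armstrong et al.\ that every algebraic
quasi-Cartan pair consists of a twisted Steinberg algebra and its diagonal. We
localise the algebra at each point of the spectrum of the subalgebra, and show
that the nonzero germs of normalisers, taken up to scalars, are a basis for the
resulting module. These germs form the twist, and the isomorphism sends an
element to its coordinates. The same basis shows that a twist is recovered from
its pair of algebras exactly when it satisfies the local bisection hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we reduce the reconstruction theorem for twisted Steinberg
algebras to one statement of linear algebra, which takes a few lines to prove.

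The theorem belongs to a family of results that use a commutative subalgebra to
put coordinates on an algebra. Feldman and Moore \cite{FM} did this for von
Neumann algebras, and Kumjian \cite{Kumjian} and Renault \cite{Renault} for
C*-algebras. In ring theory the models are Steinberg algebras
\cite{Steinberg2010,CFST} and their twisted versions \cite{ACCLMR}. Armstrong,
de Castro, Clark, Courtney, Lin, McCormick, Ramagge, Sims, and Steinberg
\cite{Rec} introduced \emph{algebraic quasi-Cartan pairs} $(A,B)$ and attached to
each a discrete twist $\Sigma$ over an ample Hausdorff groupoid $G$. Their main
theorem gives an isomorphism $A\cong A_R(G;\Sigma)$ that sends $B$ onto the
diagonal \cite[Theorems~5.6 and~6.6]{Rec}. They also proved that this
construction recovers a given twist if and only if the twist satisfies the
\emph{local bisection hypothesis} \cite[Theorem~8.7]{Rec}. We prove both results
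in their original generality, with the same twist and the same maps.

Our approach is to read $A$ one column at a time. If $A$ is a matrix algebra and
$B$ is its diagonal, then a point $x$ of the spectrum of $B$ selects a column,
and the matrix units in that column are a basis for it. In general the column is
the module $A_x$ of germs at $x$ of elements of $A$, and the matrix units are
replaced by the nonzero germs of normalisers. These germs are the points of
$\Sigma$. Our key lemma (Lemma~\ref{lem:basis}) says that
\[
\text{\emph{choosing one germ from each $R^\times$-orbit in $\Sigma_x$ gives a basis for $A_x$.}}
\]
The function on $\Sigma$ that represents $a\in A$ is then the list of
coordinates of the germs of~$a$.

The gain comes from placing the twist inside modules, where its points can be
added. In \cite{Rec} the points are ultrafilters of normalisers, and
calculations with sums must be translated into the partial order on normalisers.
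Separate arguments are needed there to show that $G$ is Hausdorff, that the
isomorphism is well defined, that it sends $B$ into the diagonal, and that it
sends normalisers to indicator functions. These rest on Keimel's representation
theorem \cite{Keimel}, a partition lemma for ultrafilters, and a description of
the normalisers that lie in $B$. Here all four facts are read off from the basis,
and none of the three tools is needed. Recovering a twist from its quasi-Cartan
pair becomes the observation that a proper subset of a basis does not span.
Beyond elementary facts about inverse semigroups and \'etale groupoids, we quote
only Stone duality and the construction of the groupoid of germs. No result of
\cite{Rec} is assumed.

\subsection*{Related work}

The definitions and the two theorems are those of \cite{Rec}. So are the
formula~\eqref{eq:hat}, whose analytic form goes back to \cite{Kumjian,Renault},
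and the use of the identity $\widehat{n}=\ind_{\VV_n}$ to obtain multiplicativity
and surjectivity. The local bisection hypothesis originates in
\cite{Steinberg2019}.

The method of \cite{Rec} has been extended to graded pairs by Clark, Naingue, and
Vilela \cite{CNV}, and to \emph{Cartan inverse semigroups} by Brownlowe, Clark,
Lin, and Naingue \cite{BCLN}. The latter paper shows that the conditional
expectation is automatically faithful; we recover this in
Remark~\ref{rmk:general}. Bice \cite{Bice} proves a more general duality for
ringoid bundles, and Bice, Jones, and Kudryavtseva \cite{BJK} prove an untwisted
reconstruction theorem for ample semicategories. Both use ultrafilters.

Localising at a point is an old idea. The modules $A_x$ are stalks in the sense
of Pierce \cite{Pierce}. For a Steinberg algebra they are the free modules on
source fibres that Steinberg \cite{Steinberg2010} uses to induce representations.
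Localisations of abstract regular inclusions are studied by Exel and Pitts
\cite{EP} for C*-algebras and by Dokuchaev, Exel, and Pinedo \cite{DEP} for
algebras over a field. What we add is a direct proof that the quasi-Cartan axioms
make the stalks free on the germs of normalisers, and the deduction of both
theorems from this fact.

\subsection*{Outline of the paper}

Section~\ref{sec:prelims} collects definitions and standard facts. In
Section~\ref{sec:twist} we build the twist inside the stalks. In
Section~\ref{sec:iso} we prove the key lemma and the main theorem,
Theorem~\ref{thm:main}. In Section~\ref{sec:recover} we start from a twist
instead, and prove the converse, Theorem~\ref{thm:recover}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $R$ is a nonzero commutative ring with identity. Both $R$ and its
group of units $R^\times$ carry the discrete topology.

\subsection{Normalisers and quasi-Cartan pairs}

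Let $B$ be a commutative subalgebra of an $R$-algebra $A$, and let $E$ be the set
of idempotents of $B$. Assume that $E$ is a set of \emph{local units}, meaning
that each finite subset of $A$ lies in $eAe$ for some $e\in E$. We write $N$ for
the set of \emph{normalisers}: those $n\in A$ for which some $k\in A$ satisfies
\begin{equation}\label{eq:normaliser}
nkn=n,\qquad knk=k,\qquad kBn\cup nBk\subseteq B.
\end{equation}

\begin{lemma}
The set $N$ is an inverse semigroup whose set of idempotents is $E$. The inverse
$n^\dagger$ of $n$ is the element $k$ in~\eqref{eq:normaliser}. If
$t\in R^\times$, then $tn\in N$ and $(tn)^\dagger=t^{-1}n^\dagger$.
\end{lemma}

\begin{proof}
If $(n,k)$ satisfies~\eqref{eq:normaliser}, then so do $(k,n)$ and
$(tn,t^{-1}k)$, and inserting a local unit shows that $kn,nk\in E$. If $(m,l)$ is
another such pair, then so is $(nm,lk)$, because $kn$ and $ml$ commute. So $N$ is
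a regular semigroup containing $E$. If $n^2=n$, then $k=(kn)(nk)\in E$, and hence
$n=(nk)(kn)\in E$. Thus the idempotents of $N$ commute, and a regular semigroup
with commuting idempotents is an inverse semigroup \cite[Section~1.1]{Lawson}.
\end{proof}

\begin{definition}[{cf.~\cite[Definition~3.3]{Rec}}]
We call $(A,B)$ a \emph{regular pair} if $E$ is a set of local units, $E$ spans
$B$, $N$ spans $A$, and
\begin{equation}\label{eq:WT}
te\neq0\quad\text{for all } t\in R\setminus\{0\}\text{ and } e\in E\setminus\{0\}. \tag{WT}
\end{equation}
A \emph{conditional expectation} is an $R$-linear $B$-bimodule map
$P\colon A\to B$ that fixes $B$ pointwise. A regular pair is an \emph{algebraic
quasi-Cartan pair} if it has a conditional expectation $P$ that is
\begin{enumerate}[label=(\roman*)]
\item \emph{implemented by idempotents}: for each $n\in N$, some $e\in E$
satisfies $P(n)=ne=en$; and
\item \emph{faithful}: if $P(na)=0$ for all $n\in N$, then $a=0$.
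\end{enumerate}
\end{definition}

\subsection{Groupoids of germs}\label{sec:germs}

An \emph{ample} groupoid is an \'etale groupoid with Hausdorff unit space and a
basis of compact open bisections. We write $\rr$ and $\sr$ for the range and
source maps.

The set $E$ is a generalised Boolean algebra, with meet $ef$ and join $e+f-ef$.
Let $X$ be its set of ultrafilters, and put $X_e=\{x\in X: e\in x\}$. Stone
duality says that the $X_e$ are a basis for a locally compact Hausdorff topology,
and that $e\mapsto X_e$ is a lattice isomorphism from $E$ onto the compact open
subsets of $X$.

We use the following standard construction, which involves only the inverse
semigroup structure of $N$; see \cite[Sections~4, 10, and~12]{Exel} or
\cite{ACaHJL}. The semigroup $N$ acts on $X$ by the homeomorphisms
\[
\theta_n\colon X_{n^\dagger n}\to X_{nn^\dagger},\qquad
\theta_n(x)=\{e\in E: n^\dagger en\in x\}.
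\]
Among pairs $(n,x)$ with $x\in X_{n^\dagger n}$, identify $(n,x)$ with $(m,x)$
when $ne=me$ for some $e\in x$. The classes $[n,x]$ form an \'etale groupoid, the
\emph{groupoid of germs}. Its unit space is $X$, where $x=[e,x]$ for $e\in x$, and
\[
\sr([n,x])=x,\qquad \rr([n,x])=\theta_n(x),\qquad [m,\theta_n(x)][n,x]=[mn,x].
\]
The sets $\VV_n=\{[n,x]:x\in X_{n^\dagger n}\}$ are a basis of open bisections,
$\VV_m\VV_n=\VV_{mn}$, and $\sr$ maps $\VV_n$ homeomorphically onto
$X_{n^\dagger n}$. In particular, $\VV_n$ is compact and Hausdorff, and its
compact open subsets are the sets $\VV_n\cap\sr^{-1}(X_e)=\VV_{ne}$ for $e\in E$.

\subsection{Discrete twists and twisted Steinberg algebras}

A \emph{discrete $R$-twist} over an ample groupoid $G$ is a sequence
$\Go\times R^\times\xrightarrow{\,i\,}\Sigma\xrightarrow{\,q\,}G$ of continuous
homomorphisms of topological groupoids that are homeomorphisms on unit spaces and
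satisfy the conditions below. We identify the unit spaces, and write
$t\sigma=i(\rr(\sigma),t)\sigma$.
\begin{enumerate}[label=(DT\arabic*)]
\item The map $i$ is injective, $q$ is surjective, and
$q^{-1}(x)=i(\{x\}\times R^\times)$ for $x\in\Go$.
\item The groupoid $G$ is covered by open bisections $W$ with continuous sections
$S\colon W\to\Sigma$ of $q$ for which $(\gamma,t)\mapsto tS(\gamma)$ is a
homeomorphism $W\times R^\times\to q^{-1}(W)$.
\item We have $t\sigma=\sigma\, i(\sr(\sigma),t)$ for all $\sigma\in\Sigma$ and
$t\in R^\times$.
\end{enumerate}
So $R^\times$ acts freely on $\Sigma$, its orbits are the fibres of $q$, and $q$
is a local homeomorphism. Hence $\Sigma$ is ample, and $q$ maps each compact open
bisection of $\Sigma$ homeomorphically onto one of $G$. We write
$\Sigma_x=\sr^{-1}(x)\subseteq\Sigma$.

Suppose that $G$ is Hausdorff. The \emph{twisted Steinberg algebra}
$A_R(G;\Sigma)$ consists of the locally constant functions $f\colon\Sigma\to R$
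such that $f(t\sigma)=t^{-1}f(\sigma)$ for all $t$ and $\sigma$, and
$\supp_G(f)\coloneqq q(\{\sigma:f(\sigma)\ne0\})$ is compact. The product is
\[
(fg)(\sigma)=\sum_{\gamma\in G,\ \rr(\gamma)=\rr(\sigma)}
f(S(\gamma))\,g(S(\gamma)^{-1}\sigma),
\]
where $S$ is any set-theoretic section of $q$; no term depends on this choice.

For a compact open bisection $U\subseteq\Sigma$, let $\ind_U\in A_R(G;\Sigma)$ be
the function that equals $t^{-1}$ on $tU$ for each $t\in R^\times$ and vanishes
off $R^\times U$. Choosing $S$ to map $q(U)$ into $U$, we see that
$(\ind_Uf)(\sigma)=f(\mu^{-1}\sigma)$ if $\mu\in U$ has the same range as
$\sigma$, and that $(\ind_Uf)(\sigma)=0$ if there is no such $\mu$. Hence
\begin{equation}\label{eq:product}
\ind_U\ind_W=\ind_{UW}.
\end{equation}
The \emph{diagonal} $A_R(\Go;q^{-1}(\Go))$ consists of the elements that vanish
off $q^{-1}(\Go)$. If $d$ is in the diagonal, then the product formula reduces to
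\begin{equation}\label{eq:diagonal}
(df)(\sigma)=d(\rr(\sigma))f(\sigma),\qquad (fd)(\sigma)=f(\sigma)d(\sr(\sigma)).
\end{equation}
So restriction to the unit space identifies the diagonal with the algebra
$A_R(\Go)$ of compactly supported locally constant functions $\Go\to R$. It is
spanned by the $\ind_K$ with $K\subseteq\Go$ compact and open.

\begin{lemma}\label{lem:span}
Let $\Sigma$ be a discrete $R$-twist over an ample Hausdorff groupoid $G$. Let
$\BB$ be a cover of $\Sigma$ by compact open bisections that contains every
compact open subset of each of its members. Then $\{\ind_U:U\in\BB\}$ spans
$A_R(G;\Sigma)$.
\end{lemma}

\begin{proof}
Fix $f\in A_R(G;\Sigma)$. By compactness, there are $U_1,\dots,U_k\in\BB$ whose
images cover $\supp_G(f)$, with $f$ equal to a constant $t_j$ on $U_j$. The sets
$q(U_j)$ are clopen because $G$ is Hausdorff. Removing
$\bigcup_{l<j}R^\times U_l$ from $U_j$ therefore keeps us in $\BB$ and makes the
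images disjoint. Then $f=\sum_jt_j\ind_{U_j}$.
\end{proof}

\section{Building a twist inside the stalks}\label{sec:twist}

In this section we localise a regular pair $(A,B)$ at the points of $X$, and find
a twist inside the resulting modules. No conditional expectation is involved.

For $x\in X$, the \emph{stalk} of $A$ at $x$ is the $R$-module
\[
A_x\coloneqq A/\{a\in A: ae=0\text{ for some } e\in x\}.
\]
We write $a_x$ for the image of $a$ in $A_x$, and call it the \emph{germ} of $a$
at $x$. Stalks at different points are regarded as disjoint.

\begin{lemma}\label{lem:stalks}
Suppose that $(A,B)$ is a regular pair.
\begin{enumerate}[label=(\alph*)]
\item\label{it:value} For $b\in B$ and $x\in X$, there is a unique $b(x)\in R$
such that $be=b(x)e$ for some $e\in x$. It is linear in $b$ and locally constant
in $x$, and $f(x)=1_{X_f}(x)$ for $f\in E$. Moreover,
\begin{equation}\label{eq:scalar}
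(ab)_x=b(x)\,a_x\quad\text{for all } a\in A.
\end{equation}
\item\label{it:local} If $a\in A$ and $a_x=0$ for all $x\in X$, then $a=0$.
\item\label{it:free} Let $n\in N$. If $n^\dagger n\notin x$, then $n_x=0$. If
$n^\dagger n\in x$, then $tn_x\ne0$ for all nonzero $t\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:value}, let $f\in E$. If $f\in x$, then $fe=e$ for $e=f$. Otherwise
$fe=0$ for some $e\in x$, by maximality of $x$. Since $E$ spans $B$ and $x$ is
closed under products, $b(x)$ exists for all $b$. It is unique by~\eqref{eq:WT},
and hence linear in $b$. The equation $be=b(x)e$ shows that $b(y)=b(x)$ for all
$y\in X_e$, and multiplying it by $a$ gives~\eqref{eq:scalar}.

For \ref{it:local}, choose $f\in E$ with $a=af$. The sets $X_e$ with $ae=0$ cover
the compact set $X_f$, so $f$ lies below the join of finitely many such $e$. This
join also annihilates $a$, and so $a=af=0$.

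For \ref{it:free}, the first statement is~\eqref{eq:scalar} applied to
$n=n(n^\dagger n)$. If $n^\dagger n\in x$ and $tne=0$ with $e\in x$, then
$t(n^\dagger ne)=0$ and $n^\dagger ne\in x$, so $t=0$ by~\eqref{eq:WT}.
\end{proof}

Let $\Sigma$ be the set of nonzero germs of normalisers:
\[
\Sigma\coloneqq\bigsqcup_{x\in X}\Sigma_x,\qquad
\Sigma_x\coloneqq\{n_x:n\in N,\ n^\dagger n\in x\}\subseteq A_x.
\]
By definition, $n_x=m_x$ if and only if $ne=me$ for some $e\in x$. So
$[n,x]\mapsto n_x$ identifies the groupoid of germs of Section~\ref{sec:germs}
with $\Sigma$, and we give $\Sigma$ this groupoid structure and topology. The
group $R^\times$ acts on $\Sigma$ by scalar multiplication in the stalks. Let
$q\colon\Sigma\to G\coloneqq\Sigma/R^\times$ be the quotient map, and give $G$
the quotient topology.

\begin{prop}\label{prop:twist}
Suppose that $(A,B)$ is a regular pair. Then $G$ is an ample groupoid with unit
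space $X$, and $\Sigma$ is a discrete $R$-twist over $G$ with $i(x,t)=tx$.
\end{prop}

\begin{proof}
The action is free by Lemma~\ref{lem:stalks}\ref{it:free}. It preserves $\sr$ and
$\rr$ because $\theta_{tn}=\theta_n$, and $(t\sigma)(u\tau)=(tu)(\sigma\tau)$
because multiplication in $A$ is bilinear. So $q(\sigma)q(\tau)=q(\sigma\tau)$
makes $G$ a groupoid whose units $q$ identifies with $X$, the map $i$ is a
homomorphism, and (DT1) and (DT3) hold.

Since $t\VV_n=\VV_{tn}$, each $t$ acts as a homeomorphism. Hence $i$ is
continuous and $q$ is open. As $\VV_n$ has at most one point in each stalk and
the action is free, $q^{-1}(q(\VV_n))$ is the disjoint union of the open sets
$t\VV_n$, and $q$ maps each of them homeomorphically onto $q(\VV_n)$. This gives
(DT2), and shows that the $q(\VV_n)$ are a basis of compact open bisections. The
operations of $G$ are continuous because they can be computed in $\Sigma$ using
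the local sections $(q|_{\VV_n})^{-1}$.
\end{proof}

In \cite{Rec}, the twist is instead defined using ultrafilters of $N$. Write
$m\le n$ if $m=nm^\dagger m$, or equivalently if $m\in nE$. A \emph{filter} is a
nonempty subset of $N\setminus\{0\}$ that is closed upwards and directed
downwards, and an \emph{ultrafilter} is a maximal filter. The ultrafilters form a
groupoid with basic open sets $\{U:n\in U\}$. Two ultrafilters are composable
when their setwise product avoids $0$, and their product is then its upward
closure. The next lemma is known (see \cite{ACaHJL}), and serves only to confirm
that we have built the same twist.

\begin{lemma}\label{lem:ultra}
Suppose that $(A,B)$ is a regular pair. The map
$\sigma\mapsto U_\sigma\coloneqq\{m\in N:\sigma\in\VV_m\}$ is an
$R^\times$-equivariant isomorphism of topological groupoids from $\Sigma$ onto
the groupoid of ultrafilters of $N$.
\end{lemma}

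\begin{proof}
If $\sigma=n_x$, then $U_\sigma$ is the upward closure of $\{ne:e\in x\}$, which
is a filter. If $U_\sigma\subseteq U_\tau$, then $\tau\in\VV_{ne}$ for all
$e\in x$, so $\tau=\sigma$. Now let $U$ be any filter. The idempotents
$m^\dagger m$ for $m\in U$ are nonzero and directed downwards, so they lie in a
common $x\in X$. Any two elements of $U$ agree after right multiplication by
$k^\dagger k$ for a common lower bound $k\in U$, so they have the same germ at
$x$. Thus $U$ lies in some $U_\sigma$. It follows that $\sigma\mapsto U_\sigma$
is a bijection onto the ultrafilters. It is equivariant and matches the basic
open sets by definition. It preserves products because
$U_\sigma U_\tau\subseteq U_{\sigma\tau}$ and ultrafilters are maximal.
\end{proof}

\section{The isomorphism with a twisted Steinberg algebra}\label{sec:iso}

In this section we prove the main theorem. The hypothesis that $P$ is implemented
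by idempotents is used just once, in the following lemma.

\begin{lemma}\label{lem:basis}
Suppose that $(A,B)$ is an algebraic quasi-Cartan pair. Fix $x\in X$, and let
$T\subseteq\Sigma_x$ contain exactly one point of each $R^\times$-orbit. Then $T$
is a basis for the $R$-module $A_x$. If $n\in N$ and $n_x\in T$, then the
coefficient of $n_x$ in $a_x$ is $P(n^\dagger a)(x)$ for every $a\in A$.
\end{lemma}

\begin{proof}
The set $T$ spans $A_x$ because $N$ spans $A$. For $n\in N$ with $n_x\neq0$, put
\[
\lambda_n(a_x)\coloneqq P(n^\dagger a)(x).
\]
If $ae=0$ with $e\in x$, then $P(n^\dagger a)e=0$, so $\lambda_n$ is a
well-defined linear functional on $A_x$. It satisfies
$\lambda_n(n_x)=(n^\dagger n)(x)=1$. Both assertions will follow once we show
that $\lambda_n$ vanishes on $\Sigma_x\setminus R^\times n_x$.

So let $m_x\in\Sigma_x$, and suppose that $t\coloneqq\lambda_n(m_x)\ne0$. Choose
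$e\in E$ with $P(n^\dagger m)=n^\dagger me$, and put
$f\coloneqq m^\dagger nn^\dagger me\in E$. Since $mm^\dagger$ and $nn^\dagger$
commute,
\[
nP(n^\dagger m)=nn^\dagger me=mf.
\]
Taking germs at $x$ and using~\eqref{eq:scalar} on both sides gives
$tn_x=f(x)m_x$. The left-hand side is nonzero by
Lemma~\ref{lem:stalks}\ref{it:free}, so $f(x)=1$ and $m_x=tn_x$. Finally,
$1=\lambda_m(m_x)=t\lambda_m(n_x)$, so $t\in R^\times$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $(A,B)$ is an algebraic quasi-Cartan pair, and let $\Sigma\to G$ be
the twist of Proposition~\ref{prop:twist}. Then $G$ is Hausdorff, and
\begin{equation}\label{eq:hat}
\widehat{a}(n_x)\coloneqq P(n^\dagger a)(x)\qquad(n\in N,\ x\in X_{n^\dagger n})
\end{equation}
defines an $R$-algebra isomorphism $a\mapsto\widehat{a}$ from $A$ onto
$A_R(G;\Sigma)$. It maps $B$ onto the diagonal
$A_R(\Go;q^{-1}(\Go))\cong A_R(\Go)$.
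\end{theorem}

\begin{proof}
Let $\sigma=n_x\in\Sigma$. By Lemma~\ref{lem:basis}, $P(n^\dagger a)(x)$ is the
coefficient of $\sigma$ in $a_x$ for any basis $T$ as in the lemma that contains
$\sigma$. So it does not depend on $n$, and $\widehat{a}$ is well defined. It is
linear in $a$, and it is locally constant on each $\VV_n$ by
Lemma~\ref{lem:stalks}\ref{it:value}. If $\widehat{a}=0$, then all coordinates of
all germs of $a$ vanish, so $a=0$ by Lemma~\ref{lem:stalks}\ref{it:local}.

For $m\in N$, the germ $m_x$ is either zero or the point of $\VV_m$ with source
$x$. Reading off its coordinates gives
\begin{equation}\label{eq:mhat}
\widehat{m}(\sigma)=
\begin{cases}
t^{-1}&\text{if }\sigma\in t\VV_m\text{ with } t\in R^\times,\\
0&\text{if }\sigma\notin R^\times\VV_m.
\end{cases}
\end{equation}
Since $\widehat{m}$ is locally constant, $R^\times\VV_m$ is closed. So the
Hausdorff open sets $q(\VV_m)$ that cover $G$ are also closed, and hence $G$ is
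Hausdorff.

Now~\eqref{eq:mhat} says that $\widehat{m}=\ind_{\VV_m}$. Since $N$ spans $A$,
the image of $A$ is the span of these functions, which is $A_R(G;\Sigma)$ by
Lemma~\ref{lem:span}. The map is multiplicative because~\eqref{eq:product} gives
$\widehat{m}\,\widehat{n}=\ind_{\VV_m\VV_n}=\widehat{mn}$ for $m,n\in N$. The
image of $B$ is the span of the functions $\widehat{e}=\ind_{X_e}$ for $e\in E$,
which is the diagonal.
\end{proof}

Under the identification in Lemma~\ref{lem:ultra}, formula~\eqref{eq:hat} reads
$\widehat{a}(U)=P(n^\dagger a)(\sr(U))$ for $n\in U$. So this is the map of
\cite[Theorem~6.6]{Rec}.

\begin{remark}\label{rmk:general}
We did not use faithfulness of $P$. It follows from~\eqref{eq:hat} and the
injectivity of $a\mapsto\widehat{a}$. Nor did we use that $N$ contains every
normaliser. Sections~\ref{sec:twist} and~\ref{sec:iso} apply unchanged to any
inverse subsemigroup of $N$ that contains $E$, spans $A$, is closed under
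multiplication by $R^\times$, and on which $P$ is implemented by idempotents. So
the same proof gives the reconstruction theorem for the Cartan inverse semigroups
of \cite{BCLN}, together with their result on automatic faithfulness.
\end{remark}

\section{Recovering a twist from its stalks}\label{sec:recover}

In this section we apply the construction to a pair that comes from a twist. We
assume that $R$ is \emph{indecomposable}, meaning that its only idempotents are
$0$ and $1$; this is forced by~\eqref{eq:WT} whenever $A\neq0$. Let $\Sigma$ be a
discrete $R$-twist over an ample Hausdorff groupoid $G$, let $A=A_R(G;\Sigma)$,
and let $B$ be the diagonal. The twist satisfies the \emph{local bisection
hypothesis} if $\supp_G(n)$ is a bisection for every $n\in N$.

Since $R$ is indecomposable, $E$ consists of the $\ind_K$ with $K\subseteq\Go$
compact and open. These span $B$, satisfy~\eqref{eq:WT}, and are local units
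by~\eqref{eq:diagonal}. By~\eqref{eq:product}, each $\ind_U$ is a normaliser with
inverse $\ind_{U^{-1}}$, and these span $A$ by Lemma~\ref{lem:span}. So $(A,B)$
is a regular pair. Let $\Sigma'\to G'$ be its twist from
Proposition~\ref{prop:twist}. By Stone duality, we identify $x\in\Go$ with
$\{\ind_K:x\in K\}\in X$.

\begin{lemma}\label{lem:embedding}
For $\sigma\in\Sigma$, the germ $\Phi(\sigma)\coloneqq(\ind_U)_{\sr(\sigma)}$ is
the same for all compact open bisections $U$ containing $\sigma$. The map
$\Phi\colon\Sigma\to\Sigma'$ is an $R^\times$-equivariant isomorphism onto an
open subgroupoid, and is the identity on units.
\end{lemma}

\begin{proof}
For $f\in A$, the set $\sr(\supp_G(f))$ is compact, and hence closed.
So~\eqref{eq:diagonal} shows that $f_x=0$ if and only if $f$ vanishes on
$\Sigma_x$, and we may identify $f_x$ with $f|_{\Sigma_x}$. Then $\Phi(\sigma)$
is the function on $\Sigma_{\sr(\sigma)}$ that sends $t\sigma$ to $t^{-1}$ and
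vanishes off $R^\times\sigma$. Hence $\Phi$ is well defined, injective, and
equivariant. By definition it fixes units and preserves sources. It preserves
ranges because $\ind_U^\dagger\ind_K\ind_U=\ind_{\sr(KU)}$, and it preserves
products by~\eqref{eq:product}. It maps $U$ onto $\VV_{\ind_U}$, and does so
homeomorphically because $\sr$ identifies both sets with $\sr(U)$.
\end{proof}

\begin{theorem}\label{thm:recover}
Let $R$ be indecomposable, and let $\Sigma$ be a discrete $R$-twist over an ample
Hausdorff groupoid $G$. With $A$, $B$, and $\Phi$ as above, the following are
equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:qc} The pair $(A,B)$ is algebraic quasi-Cartan.
\item\label{it:lbh} The local bisection hypothesis holds for $\Sigma\to G$.
\item\label{it:onto} The map $\Phi$ is onto, and hence induces an isomorphism of
twists.
\end{enumerate}
\end{theorem}

\begin{proof}
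\ref{it:qc}$\implies$\ref{it:onto}. The set $\Phi(\Sigma_x)$ is a union of
$R^\times$-orbits in $\Sigma'_x$, and it spans $A_x$ because the $\ind_U$ span
$A$. By Lemma~\ref{lem:basis}, representatives for all the orbits in $\Sigma'_x$
form a basis. A proper subset of a basis does not span, so
$\Phi(\Sigma_x)=\Sigma'_x$. Being equivariant, the isomorphism $\Phi$ descends to
an isomorphism $G\to G'$.

\ref{it:onto}$\implies$\ref{it:lbh}. For $n\in N$, the set
$U\coloneqq\Phi^{-1}(\VV_n)$ is a compact open bisection. The elements $n$ and
$\ind_U$ have the same germ at every point, so they are equal. Hence
$\supp_G(n)=q(U)$ is a bisection.

\ref{it:lbh}$\implies$\ref{it:qc}. Since $G$ is Hausdorff, $q^{-1}(\Go)$ is
clopen. So restriction to this set defines a map $P\colon A\to B$, which is a
conditional expectation by~\eqref{eq:diagonal}. It is faithful because
$P(\ind_{U^{-1}}f)(\sr(\sigma))=f(\sigma)$ for $\sigma\in U$. For $n\in N$, let
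$K\coloneqq\supp_G(n)\cap\Go$, a compact open set. As $\supp_G(n)$ is a
bisection, any of its elements with source or range in $K$ belongs to $K$.
So~\eqref{eq:diagonal} gives $n\ind_K=P(n)=\ind_Kn$.
\end{proof}

\begin{cor}
Let $R$ be indecomposable. Passing from a twist to its twisted Steinberg algebra
and diagonal gives a bijection from isomorphism classes of discrete $R$-twists
over ample Hausdorff groupoids that satisfy the local bisection hypothesis onto
isomorphism classes of algebraic quasi-Cartan pairs. Its inverse is the
construction of Section~\ref{sec:twist}.
\end{cor}

\begin{proof}
Both constructions respect isomorphisms. By Theorem~\ref{thm:main}, a
quasi-Cartan pair is isomorphic to the pair of its twist, and so this twist
satisfies the local bisection hypothesis by Theorem~\ref{thm:recover}.
Conversely, by Theorem~\ref{thm:recover}, a twist satisfying the hypothesis has a
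quasi-Cartan pair and is isomorphic to the twist of that pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Rec}
B.~Armstrong, G.G.~de Castro, L.O.~Clark, K.~Courtney, Y.-F.~Lin, K.~McCormick,
J.~Ramagge, A.~Sims, and B.~Steinberg, \emph{Reconstruction of twisted Steinberg
algebras}, Int. Math. Res. Not. IMRN (2023), no.~3, 2474--2542.

\bibitem{ACCLMR}
B.~Armstrong, L.O.~Clark, K.~Courtney, Y.-F.~Lin, K.~McCormick, and J.~Ramagge,
\emph{Twisted Steinberg algebras}, J. Pure Appl. Algebra \textbf{226} (2022),
106853.

\bibitem{ACaHJL}
B.~Armstrong, L.O.~Clark, A.~an Huef, M.~Jones, and Y.-F.~Lin, \emph{Filtering
germs: groupoids associated to inverse semigroups}, Expo. Math. \textbf{40}
(2022); arXiv:2010.16113.

\bibitem{Bice}
T.~Bice, \emph{Noncommutative Pierce duality between Steinberg rings and ample
ringoid bundles}, J. Pure Appl. Algebra \textbf{227} (2023), 107407.

\bibitem{BJK}
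T.~Bice, M.~Jones, and G.~Kudryavtseva, \emph{Steinberg algebras of ample
semicategories and their Boolean-Cartan restriction semigroups}, preprint, 2026,
arXiv:2606.30198.

\bibitem{BCLN}
N.~Brownlowe, L.O.~Clark, Y.-F.~Lin, and L.D.~Naingue, \emph{Cartan inverse
semigroups and twisted Steinberg algebras}, preprint, 2026, arXiv:2610.04548.

\bibitem{CFST}
L.O.~Clark, C.~Farthing, A.~Sims, and M.~Tomforde, \emph{A groupoid
generalisation of Leavitt path algebras}, Semigroup Forum \textbf{89} (2014),
501--517.

\bibitem{CNV}
L.O.~Clark, L.D.~Naingue, and J.P.~Vilela, \emph{On graded quasi-Cartan pairs and
twisted Steinberg algebras}, arXiv:2505.24180.

\bibitem{DEP}
M.~Dokuchaev, R.~Exel, and H.~Pinedo, \emph{Twisted Steinberg algebras, regular
inclusions and induction}, preprint.

\bibitem{Exel}
R.~Exel, \emph{Inverse semigroups and combinatorial C*-algebras}, Bull. Braz.
Math. Soc. (N.S.) \textbf{39} (2008), 191--313.

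\bibitem{EP}
R.~Exel and D.R.~Pitts, \emph{Characterizing groupoid C*-algebras of
non-Hausdorff \'etale groupoids}, Lecture Notes in Math., vol.~2306, Springer,
2022.

\bibitem{FM}
J.~Feldman and C.C.~Moore, \emph{Ergodic equivalence relations, cohomology, and
von Neumann algebras.~II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{Keimel}
K.~Keimel, \emph{Alg\`ebres commutatives engendr\'ees par leurs \'el\'ements
idempotents}, Canad. J. Math. \textbf{22} (1970), 1071--1078.

\bibitem{Kumjian}
A.~Kumjian, \emph{On C*-diagonals}, Canad. J. Math. \textbf{38} (1986),
969--1008.

\bibitem{Lawson}
M.V.~Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World
Scientific, 1998.

\bibitem{Pierce}
R.S.~Pierce, \emph{Modules over commutative regular rings}, Mem. Amer. Math. Soc.
\textbf{70} (1967).

\bibitem{Renault}
J.~Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull.
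\textbf{61} (2008), 29--63.

\bibitem{Steinberg2010}
B.~Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras},
Adv. Math. \textbf{223} (2010), 689--727.

\bibitem{Steinberg2019}
B.~Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid
algebras}, J. Algebra \textbf{518} (2019), 412--439.

\end{thebibliography}

\end{document}
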